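\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\sd}{sd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Local $\gamma$-vectors and the $\mathbf{cd}$-index]{Local $\gamma$-vectors and Complete Monotonicity of the $\mathbf{cd}$-index}
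\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athanasiadis' conjecture on local $\gamma$-vectors is equivalent to a family of inequalities, one for each face of a flag sphere. We prove all of these inequalities for order complexes of Gorenstein* posets, and we show that they hold already for the $\mathbf{cd}$-index. We then extend them to all spheres built from such order complexes by joins, edge subdivisions and substitutions. As a special case, we recover the theorem of Juhnke-Kubitzke, Murai and Sieg on barycentric subdivisions.
\end{abstract}

\maketitle

\section{Introduction}

Stanley's local $h$-vector \cite{Sta92} measures how much the interior of a subdivided simplex contributes to the $h$-vector of a subdivided complex. Since it is symmetric, it determines a local $\gamma$-vector. This invariant is due to Athanasiadis, who made the following conjecture \cite[Conjecture~5.4]{Ath12}.

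\begin{conj}\label{conj:local}
Every flag vertex-induced homology subdivision of a simplex has a nonnegative local $\gamma$-vector.
\end{conj}

Conjecture~\ref{conj:local} implies Gal's conjecture \cite{Gal05}. The latter was proved by Karu \cite{Kar06} for order complexes of Gorenstein* posets, and recently by Choi \cite{Cho26} for all flag homology spheres over $\mathbb{F}_2$. The local conjecture is still open. It is known up to dimension three and for iterated edge subdivisions of the simplex \cite{Ath12}, and for cluster and edgewise subdivisions \cite{AS12,Ath16}. Juhnke-Kubitzke, Murai and Sieg \cite{JMS19} proved it for barycentric subdivisions of CW-regular subdivisions of a simplex.

We work with an equivalent form of the conjecture. For a face $F$ of a flag homology sphere $\Delta$, set
\begin{equation}\label{eq:xi}
\xi(\Delta,F)=\sum_{S\subseteq F}(-1)^{|S|}\gamma(\link_\Delta(S)),
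\end{equation}
where $\gamma(\cdot)\in\ZZ[t]$ denotes the $\gamma$-polynomial. Deleting the vertices of a facet $F$ from $\Delta$ leaves a flag vertex-induced subdivision of a simplex, whose local $\gamma$-polynomial is $\xi(\Delta,F)$. Every subdivision in Conjecture~\ref{conj:local} arises in this way. Hence the conjecture says that $\xi(\Delta,F)$ has nonnegative coefficients for all $\Delta$ and $F$ (see Section~\ref{sec:facets}). In other words, the function $S\mapsto\gamma(\link_\Delta(S))$ should be \textbf{completely monotone}. The case $F=\emptyset$ is Gal's conjecture, and the case $|F|=1$ is the link conjecture of Chudnovsky and Nevo \cite{CN20}.

Our first result proves these inequalities for faces of every size, for all spheres covered by Karu's theorem and for many others. The operations in the statement are defined in Section~\ref{sec:gamma}. A substitution replaces the star of a vertex by another flag ball.

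\begin{thm}\label{thm:gamma}
Let $\Delta$ be the order complex of a Gorenstein* poset or, more generally, a flag homology sphere obtained from such order complexes by joins, edge subdivisions and substitutions. Then $\xi(\Delta,F)$ has nonnegative coefficients for every face $F$ of $\Delta$. In particular, Conjecture~\ref{conj:local} holds for the subdivision associated with any facet of $\Delta$.
\end{thm}

For instance, $\Delta$ may be the barycentric subdivision of any regular CW-sphere. The theorem contains the results of \cite{Ath12} on iterated edge subdivisions and of \cite{JMS19} on barycentric subdivisions (Corollary~\ref{cor:JMS}).

For order complexes we prove a finer statement. Let $P$ be a Gorenstein* poset, and write $\Phi_{x,y}$ for the $\vc\vd$-index of its interval $[x,y]$. For a chain $S=\{x_1<\dots<x_k\}$ of elements other than $\hat0$ and $\hat1$, let
\[
\Phi^S=\Phi_{\hat0,x_1}\,\vc\,\Phi_{x_1,x_2}\,\vc\cdots\vc\,\Phi_{x_k,\hat1}.
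\]
Thus $\Phi^\emptyset$ is the $\vc\vd$-index of $P$.

\begin{thm}\label{thm:cd}
Let $P$ be a Gorenstein* poset over a field and let $C$ be a chain of elements other than $\hat0$ and $\hat1$. Then the $\vc\vd$-polynomial
\[
\sum_{S\subseteq C}(-1)^{|S|}\,\Phi^S
\]
has nonnegative coefficients.
\end{thm}

For $C=\emptyset$, this is Karu's theorem on the nonnegativity of the $\vc\vd$-index. When $C$ is a single coatom, it is the inequality of Ehrenborg and Karu \cite[Theorem~2.5]{EK07} on which \cite{JMS19} is based. For a single element of any rank, stronger inequalities are known for polytopes \cite{BE00} and for Gorenstein* lattices \cite{EK07}. We are not aware of earlier inequalities of this kind for longer chains.

The proof uses Karu's two operations on Cohen--Macaulay sheaves, which remove the ranks of $P$ from the top down. The new step is to divide by a constant subsheaf whenever this process passes an element of $C$. This is possible because certain restriction maps remain injective throughout (Theorem~\ref{thm:sheaf}). The argument depends on the rank function, and we do not prove Conjecture~\ref{conj:local} for arbitrary flag subdivisions.

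In Section~\ref{sec:prelim} we collect what is needed about subdivisions, posets and sheaves. Theorem~\ref{thm:cd} is proved in Section~\ref{sec:cd}, and Theorem~\ref{thm:gamma} in Section~\ref{sec:gamma}.

\section{Preliminaries}\label{sec:prelim}

All complexes and posets are finite, and homology is taken over a field $\kk$. Field extensions do not affect our hypotheses, so we assume that $\kk$ is infinite. For a polynomial $p$, we write $p\geq0$ if all its coefficients are nonnegative.

\subsection{Flag spheres and local $\gamma$-vectors}

A simplicial complex $\Delta$ is \textbf{flag} if every set of pairwise adjacent vertices is a face. For a set $F$ of vertices, $\Delta\setminus F$ denotes the subcomplex induced on the remaining vertices. If $\dim\Delta=d-1$, the \textbf{$h$-polynomial} of $\Delta$ is
\[
h(\Delta,q)=\sum_{E\in\Delta}q^{|E|}(1-q)^{d-|E|}.
\]
We call $\Delta$ a \textbf{homology sphere} if the link of each face $E$, including $E=\emptyset$, has the homology of a sphere of dimension $d-1-|E|$. Its \textbf{$\gamma$-polynomial} $\gamma(\Delta)=\sum_i\gamma_it^i$ is then defined by $h(\Delta,q)=\sum_i\gamma_iq^i(1+q)^{d-2i}$. The $\gamma$-polynomial is multiplicative under joins, and it equals $1$ for the $0$-sphere. For homology balls we refer to \cite[Section~2]{Ath12}.

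A \textbf{homology subdivision} of a simplex $2^V$ is a simplicial complex $\Gamma$ with a map $\sigma\colon\Gamma\to2^V$ such that, for each $U\subseteq V$, the set $\Gamma_U=\sigma^{-1}(2^U)$ is a homology ball of dimension $|U|-1$ with interior $\sigma^{-1}(U)$. It is \textbf{vertex-induced} if each $\Gamma_U$ is an induced subcomplex of $\Gamma$. Its \textbf{local $h$-polynomial} $\ell_V(\Gamma,q)$ and its \textbf{local $\gamma$-polynomial} $\xi_V(\Gamma)=\sum_i\xi_it^i$ are given by
\[
\ell_V(\Gamma,q)=\sum_{U\subseteq V}(-1)^{|V\setminus U|}h(\Gamma_U,q)=\sum_i\xi_i\,q^i(1+q)^{|V|-2i}.
\]

\subsection{Subdivisions and facets}\label{sec:facets}

The following correspondence is essentially contained in \cite[Sections~4 and~5]{Ath12}.

\begin{lem}\label{lem:facet}
Let $V$ be a facet of a flag homology sphere $\Delta$. Then $\Gamma=\Delta\setminus V$, with the map $\sigma(E)=\{u\in V\mid E\cup\{u\}\notin\Delta\}$, is a flag vertex-induced homology subdivision of $2^V$. Moreover, for every $F\subseteq V$,
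\begin{equation}\label{eq:facet}
\xi(\Delta,F)=\sum_{F\subseteq W\subseteq V}\xi_W(\Gamma_W).
\end{equation}
In particular, $\xi(\Delta,V)=\xi_V(\Gamma)$.
\end{lem}

\begin{proof}
For $U\subseteq V$, let $\Delta_U=\link_\Delta(V\setminus U)$. This is a flag homology sphere having $U$ as a facet. Since $\Delta$ is flag, $\Gamma_U=\Delta_U\setminus U$, and this subcomplex is induced. If $U\neq\emptyset$, then $\Gamma_U$ is a homology ball by \cite[Lemmas~4.1 and~4.3]{Ath12}, and its boundary consists of the faces $E$ with $E\cup\{u\}\in\Delta_U$ for some $u\in U$. This proves the first claim.

Each face of $\Delta_U$ is uniquely of the form $E\cup(U\setminus W)$ with $W\subseteq U$ and $E\in\Gamma_W$. Therefore
\[
h(\Delta_U,q)=\sum_{W\subseteq U}q^{|U\setminus W|}h(\Gamma_W,q)=\sum_{W\subseteq U}(1+q)^{|U\setminus W|}\ell_W(\Gamma_W,q).
\]
Thus $\gamma(\link_\Delta(S))=\sum_{W\subseteq V\setminus S}\xi_W(\Gamma_W)$ for $S\subseteq V$, and \eqref{eq:facet} follows by inclusion--exclusion.
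\end{proof}

Conversely, let $\Gamma$ be a flag vertex-induced homology subdivision of $2^V$. Regard the elements of $V$ as new vertices and put
\[
\Delta(\Gamma)=\{E\cup T\mid E\in\Gamma,\ T\subseteq V\setminus\sigma(E)\}.
\]
This is a flag homology sphere \cite[Section~4]{Ath12}, and Lemma~\ref{lem:facet} applied to its facet $V$ returns $\Gamma$. So Conjecture~\ref{conj:local} holds if and only if $\xi(\Delta,F)\geq0$ for every face $F$ of every flag homology sphere $\Delta$.

\subsection{Gorenstein* posets and the $\vc\vd$-index}

Let $P$ be a graded poset with minimum $\hat0$ and rank function $\rho$, whose maximal elements have rank $n$. We adjoin a maximum $\hat1$ of rank $n+1$, which is not counted as an element of $P$. The \textbf{order complex} $\mathcal{O}(P)$ consists of the chains in $P\setminus\{\hat0\}$, and $P$ is \textbf{Gorenstein*} if $\mathcal{O}(P)$ is a homology sphere. In this case $[x,y)$ is Gorenstein* for all $x<y\leq\hat1$.

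Let $\va$ and $\vb$ be noncommuting variables. The weight of a chain $S\in\mathcal{O}(P)$ is $w_1\cdots w_n$, where $w_i=\vb$ if $S$ has an element of rank $i$ and $w_i=\va-\vb$ otherwise. If $P$ is Gorenstein*, the sum of all weights is a polynomial $\Phi$ in
\[
\vc=\va+\vb\qquad\text{and}\qquad\vd=\va\vb+\vb\va,
\]
called the \textbf{$\vc\vd$-index} of $P$ \cite{BK91}. Setting $\va=1$ and $\vb=q$ gives the $h$-polynomial of $\mathcal{O}(P)$. Hence
\begin{equation}\label{eq:special}
\gamma(\mathcal{O}(P))=\Phi|_{\vc=1,\ \vd=2t}.
\end{equation}

From now on, $P$ is Gorenstein* of rank $n$, and $\Phi_{x,y}$ is the $\vc\vd$-index of $[x,y)$. Put $\psi_{x,x}=1$ and $\psi_{x,y}=\Phi_{x,y}\vb$ for $x<y$. Sorting chains by their largest element yields
\begin{equation}\label{eq:top}
\Phi_{x,y}=\sum_{x\leq z<y}\psi_{x,z}\,(\va-\vb)^{\rho(y)-1-\rho(z)}.
\end{equation}

\subsection{Sheaves}

We follow \cite{Kar06,EK07}; see \cite{MY14} for a treatment over arbitrary fields. There are nonzero \textbf{incidence numbers} $\varepsilon(y,z)\in\kk$, one for each cover relation $z\lessdot y\leq\hat1$, with the following property. For all $x<y\leq\hat1$, the vector space with basis $[x,y]$ and differential $w\mapsto\sum_{x\leq z\lessdot w}\varepsilon(w,z)z$ is an exact complex.

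A \textbf{sheaf} $\cF$ on $P$ consists of finite-dimensional vector spaces $\cF_x$ for $x\in P$, together with compatible restriction maps $\cF_y\to\cF_x$, $s\mapsto s|_x$, for $x\leq y$. For $x\in P$, define a chain complex $K(\cF,x)$ by
\[
K_j(\cF,x)=\bigoplus_{y\geq x,\ \rho(y)=j}\cF_y,\qquad
\partial s=\sum_{x\leq z\lessdot y}\varepsilon(y,z)\,s|_z\quad\text{for }s\in\cF_y.
\]
Its homology is denoted by $H_j(\cF,x)$. The functor $K(-,x)$ is exact, and for $x\leq x'$ the projection $K(\cF,x)\to K(\cF,x')$ is a chain map.

\begin{dfn}
A sheaf $\cF$ is \textbf{Cohen--Macaulay of rank $m$} if $\cF_x=0$ whenever $\rho(x)>m$, and $H_j(\cF,x)=0$ for all $x\in P$ and $j<m$. We allow $\cF=0$. The \textbf{dual} $\cF^\vee$ of such a sheaf has the stalks $\cF^\vee_x=H_m(\cF,x)^*$, with restriction maps dual to the projections.
\end{dfn}

We write $\kk_{\leq y}$ and $\kk_{<y}$ for the constant sheaves on $[\hat0,y]$ and $[\hat0,y)$, extended by zero. By the property of the incidence numbers, $K(\kk_{\leq y},x)$ is exact unless $x=y$, and $\kk_{<y}$ is Cohen--Macaulay of rank $\rho(y)-1$ for $\hat0<y\leq\hat1$.

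The dual of a Cohen--Macaulay sheaf $\cG$ of rank $m$ is again Cohen--Macaulay of rank $m$. Indeed, dualizing the complexes $K(\cG,x)$ gives an exact sequence
\[
0\to\cP_0\to\dots\to\cP_m\to\cG^\vee\to0,\qquad \cP_j=\bigoplus_{\rho(y)=j}\cG_y^*\otimes\kk_{\leq y}.
\]
The complex $K(\cP_j,x)$ is exact unless $j=\rho(x)$, in which case its homology lies in degree $\rho(x)$. So the homology of $K(\cG^\vee,x)$ lies in degree $\rho(x)+(m-\rho(x))=m$.

\section{Complete monotonicity of the $\vc\vd$-index}\label{sec:cd}

In this section we prove Theorem~\ref{thm:cd}. We first recall Karu's operations \cite{Kar06}. We include the proofs, because we need one further property of these operations, namely part (3) of the next lemma.

Let $\cF$ be Cohen--Macaulay of rank $m\geq1$. Replacing its stalks of rank $m$ by zero gives a sheaf $\cC\cF$, which is Cohen--Macaulay of rank $m-1$.

\begin{lem}\label{lem:karu}
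Let $\cF$ be Cohen--Macaulay of rank $m\geq1$. Then:
\begin{enumerate}
\item There is a surjective map of sheaves $\alpha\colon(\cC\cF)^\vee\to\cC\cF$.
\item Its kernel $\cD\cF$ is Cohen--Macaulay of rank $m-2$.
\item All restriction maps of $\cD\cF$ are injective.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in P$, let $Z_x=H_{m-1}(\cC\cF,x)$ be the space of cycles in $K_{m-1}(\cF,x)$. Since $\cF$ is Cohen--Macaulay,
\begin{equation}\label{eq:boundaries}
Z_x=\partial K_m(\cF,x).
\end{equation}

(1) Let $\rho(y)=m$ and $s\in\cF_y$. For $x<y$, send $\lambda\in Z_x^*$ to $\lambda(\partial s)\,s|_x$, and use the zero map at all other $x$. This defines a map of sheaves $\alpha_s\colon(\cC\cF)^\vee\to\cC\cF$, because $\partial s$ projects to zero in $Z_{x'}$ unless $x'<y$.

Fix $x$ with $\rho(x)<m$. As $H_{\rho(z)}(\cF,z)=0$ for $\rho(z)<m$, the stalk $\cF_x$ is spanned by restrictions from rank $m$. Choose elements $y_i>x$ of rank $m$, not necessarily distinct, and $s_i\in\cF_{y_i}$ such that the $s_i|_x$ form a basis of $\cF_x$. We claim that the cycles $\partial s_i\in Z_x$ are linearly independent. Suppose that $\sum_ic_i\,\partial s_i=0$ with $c_j\neq0$, and pick $z$ with $x\leq z\lessdot y_j$. Taking the component at $z$ and restricting it to $x$ gives
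\[
\sum_{i\,:\,y_i>z}c_i\,\varepsilon(y_i,z)\,s_i|_x=0,
\]
a contradiction. It follows that $\sum_i\alpha_{s_i}$ is surjective at $x$. Thus surjectivity at $x$ is a nonempty Zariski open condition on the vector space of all sheaf maps $(\cC\cF)^\vee\to\cC\cF$. Since $\kk$ is infinite, some map satisfies it for every $x$.

(2) If $\rho(x)=m-1$, then $Z_x=\cF_x$, so $\alpha$ is bijective at $x$. Hence $\cD\cF$ vanishes above rank $m-2$. Both $\cC\cF$ and its dual are Cohen--Macaulay of rank $m-1$, so the long exact homology sequence gives $H_j(\cD\cF,x)=0$ for $j<m-2$.

(3) Let $x\leq x'$. The projection $K_m(\cF,x)\to K_m(\cF,x')$ is surjective. By \eqref{eq:boundaries}, so is $Z_x\to Z_{x'}$. Therefore the restriction maps of $(\cC\cF)^\vee$ are injective, and so are those of its subsheaf $\cD\cF$.
\end{proof}

Next we attach $\vc\vd$-polynomials to a sheaf $\cF$. For $x\in P$ and $m\in\ZZ$, let
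\[
\Psi_{x,m}(\cF)=\sum_{y\geq x,\ \rho(y)\leq m}\dim\cF_y\cdot\psi_{x,y}\,(\va-\vb)^{m-\rho(y)}.
\]
This is zero if $\rho(x)>m$. For $\vc\vd$-polynomials $f$ and $g$, one checks that
\begin{equation}\label{eq:mult}
(f+g\vb)(\va-\vb)=(f\vc+g\vd)-(2f+g\vc)\vb.
\end{equation}
Consequently, $\Psi_{x,m}(\cF)=f+g\vb$ for some $\vc\vd$-polynomials $f$ and $g$. They are unique: if $f+g\vb=0$, then exchanging $\va$ and $\vb$ gives $f+g\va=0$, whence $g=f=0$. We define
\[
\varphi_{x,m}(\cF)=f.
\]
This polynomial is additive in short exact sequences, and it equals $\dim\cF_x$ if $\rho(x)=m$. By \eqref{eq:top},
\begin{equation}\label{eq:constant}
\varphi_{x,\,\rho(y)-1}(\kk_{<y})=\Phi_{x,y}\qquad\text{for }x<y\leq\hat1.
\end{equation}

\begin{lem}\label{lem:recursion}
Let $\cF$ be Cohen--Macaulay of rank $m$ and let $\rho(x)<m$. Then
\[
\varphi_{x,m}(\cF)=\varphi_{x,m-1}(\cC\cF)\,\vc+\varphi_{x,m-2}(\cD\cF)\,\vd.
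\]
\end{lem}

\begin{proof}
Write $\Psi_{x,m-1}(\cC\cF)=f+g\vb$. We have
\[
\Psi_{x,m}(\cF)=(f+g\vb)(\va-\vb)+\sum_{y>x,\ \rho(y)=m}\dim\cF_y\cdot\Phi_{x,y}\,\vb,
\]
so \eqref{eq:mult} gives $\varphi_{x,m}(\cF)=f\vc+g\vd$. It remains to identify $g$.

Let a bar denote the exchange of $\va$ and $\vb$. By \eqref{eq:top},
\[
\sum_{x\leq z\leq y}\psi_{x,z}\,(\va-\vb)^{\rho(y)-\rho(z)}=\overline{\psi_{x,y}}.
\]
Taking the Euler characteristic of $K(\cC\cF,z)$ shows that
\[
\dim(\cC\cF)^\vee_z=\sum_{y\geq z,\ \rho(y)<m}(-1)^{m-1-\rho(y)}\dim\cF_y.
\]
Combining the last two equations, we get
\[
\Psi_{x,m-1}\big((\cC\cF)^\vee\big)=\sum_{y\geq x,\ \rho(y)<m}\dim\cF_y\cdot\overline{\psi_{x,y}}\,(\vb-\va)^{m-1-\rho(y)}=f+g\va.
\]
Hence $\Psi_{x,m-1}(\cD\cF)=g(\va-\vb)$. Since $\cD\cF$ vanishes in rank $m-1$, the left-hand side equals $\Psi_{x,m-2}(\cD\cF)(\va-\vb)$. Thus $\Psi_{x,m-2}(\cD\cF)=g$. As $g$ is a $\vc\vd$-polynomial, it equals $\varphi_{x,m-2}(\cD\cF)$.
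\end{proof}

We now fix a chain $C\subseteq P\setminus\{\hat0\}$. For $S=\{x_1<\dots<x_k\}\subseteq C$, put
\[
\pi_S=\Phi_{\hat0,x_1}\,\vc\,\Phi_{x_1,x_2}\,\vc\cdots\Phi_{x_{k-1},x_k}\,\vc.
\]
We use the conventions $\pi_\emptyset=1$ and $\max\emptyset=\hat0$, and we define
\[
L_m(\cF)=\sum_{S\subseteq C}(-1)^{|S|}\,\pi_S\,\varphi_{\max S,\,m}(\cF).
\]
Only subsets with $\rho(\max S)\leq m$ contribute. The next theorem is the main step of the paper.

\begin{thm}\label{thm:sheaf}
Let $\cF$ be Cohen--Macaulay of rank $m$. Assume that the restriction map $\cF_z\to\cF_{\hat0}$ is injective for every $z\in C$. Then $L_m(\cF)\geq0$.
\end{thm}

\begin{proof}
We use induction on $m$. We have $L_m(\cF)=0$ for $m<0$, and $L_0(\cF)=\dim\cF_{\hat0}$. Let $m\geq1$. By Lemma~\ref{lem:recursion}, the subsets $S$ with $\rho(\max S)<m$ contribute
\begin{equation}\label{eq:lower}
L_{m-1}(\cC\cF)\,\vc+L_{m-2}(\cD\cF)\,\vd
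\end{equation}
to $L_m(\cF)$. By Lemma~\ref{lem:karu}, the induction hypothesis applies to $\cD\cF$, so $L_{m-2}(\cD\cF)\geq0$. It also applies to $\cC\cF$. If $C$ has no element of rank $m$, then $L_m(\cF)$ equals \eqref{eq:lower}, and we are done.

Suppose that $x\in C$ has rank $m$, and let $\cG=\cF_x\otimes\kk_{<x}$. Since $C$ is a chain, all its elements of smaller rank lie below $x$. The remaining contributions to $L_m(\cF)$ come from the sets $S\cup\{x\}$ with $\max S<x$. By \eqref{eq:constant}, they add up to
\[
-\sum_{S\subseteq C,\ \max S<x}(-1)^{|S|}\,\pi_S\,\Phi_{\max S,\,x}\,\vc\cdot\dim\cF_x=-L_{m-1}(\cG)\,\vc.
\]

The restriction maps $\cF_x\to\cF_z$ for $z<x$ define a map of sheaves $\cG\to\cC\cF$. It is injective, because each composition $\cF_x\to\cF_z\to\cF_{\hat0}$ is injective. Let $\cE$ be its cokernel. By additivity,
\begin{equation}\label{eq:step}
L_m(\cF)=L_{m-1}(\cE)\,\vc+L_{m-2}(\cD\cF)\,\vd.
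\end{equation}

It remains to check that the induction hypothesis applies to $\cE$. Both $\cG$ and $\cC\cF$ are Cohen--Macaulay of rank $m-1$. For $j<m-1$ and $z\in P$, the outer terms of the exact sequence
\[
H_j(\cC\cF,z)\to H_j(\cE,z)\to H_{j-1}(\cG,z)
\]
therefore vanish. So $\cE$ is Cohen--Macaulay of rank $m-1$. Now let $z\in C$. If $z\geq x$, then $\cE_z=0$. If $z<x$, our assumption identifies the stalks with nested subspaces $\cF_x\subseteq\cF_z\subseteq\cF_{\hat0}$. The restriction map of $\cE$ is then the injection
\[
\cE_z=\cF_z/\cF_x\longrightarrow\cF_{\hat0}/\cF_x=\cE_{\hat0}.
\]
Hence $L_{m-1}(\cE)\geq0$, and the claim follows from \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cd}]
The constant sheaf $\kk_{<\hat1}$ is Cohen--Macaulay of rank $n$, and its restriction maps are bijective. By \eqref{eq:constant}, we have $L_n(\kk_{<\hat1})=\sum_{S\subseteq C}(-1)^{|S|}\Phi^S$. Now apply Theorem~\ref{thm:sheaf}.
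\end{proof}

\begin{rem}
Iterating \eqref{eq:step} exhibits each coefficient in Theorem~\ref{thm:cd} as a dimension. Start with the constant sheaf and read the monomial from right to left. For each $\vd$, apply $\cD$. For each $\vc$, pass to $\cE$ if $C$ meets the current rank, and apply $\cC$ otherwise. The coefficient is the dimension of the final stalk at $\hat0$.
\end{rem}

\begin{exmp}
(1) Let $P$ be the poset of proper faces of the tetrahedron with vertices $1,2,3,4$, and let $C=\{1,12,123\}$. Then
\[
\Phi^\emptyset=\vc^3+2\vc\vd+2\vd\vc,\qquad \Phi^{\{1\}}=\vc^3+\vc\vd,\qquad \Phi^{\{123\}}=\vc^3+\vd\vc,
\]
and $\Phi^S=\vc^3$ for the other five subsets of $C$. The alternating sum is $\vc\vd+\vd\vc$, which specializes to $4t$. Indeed, the subdivided triangle $\mathcal{O}(P)\setminus C$ has four interior vertices, namely the faces $4$, $24$, $34$ and $234$.

(2) The injectivity assumption in Theorem~\ref{thm:sheaf} cannot be dropped. Let $C=\{x\}$ for an atom $x$, let $\cF_x=\kk$, and let all other stalks be zero. Then $\cF$ is Cohen--Macaulay of rank $1$, but $L_1(\cF)=-\vc$.
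\end{exmp}

\section{Local $\gamma$-vectors}\label{sec:gamma}

In this section we deduce Theorem~\ref{thm:gamma}. It is convenient to consider a sphere together with all its links.

\begin{dfn}
A flag homology sphere $\Delta$ is \textbf{locally $\gamma$-nonnegative} if $\xi(\link_\Delta(E),F)\geq0$ for all $E\in\Delta$ and $F\in\link_\Delta(E)$.
\end{dfn}

This property passes to links, and the $0$-sphere has it. It also passes to joins, since \eqref{eq:xi} implies
\[
\xi(\Delta_1*\Delta_2,F_1\cup F_2)=\xi(\Delta_1,F_1)\,\xi(\Delta_2,F_2).
\]
We abbreviate $F\cup\{v\}$ to $F\cup v$. If $v\notin F$ and $F\cup v\in\Delta$, then \eqref{eq:xi} also gives
\begin{equation}\label{eq:deletion}
\xi(\Delta,F)=\xi(\Delta,F\cup v)+\xi(\link_\Delta(v),F).
\end{equation}

\begin{lem}\label{lem:order}
The order complex of a Gorenstein* poset is locally $\gamma$-nonnegative.
\end{lem}

\begin{proof}
The link of a chain $S$ in $\mathcal{O}(P)$ is the join of the order complexes of the intervals determined by $S$. By \eqref{eq:special}, its $\gamma$-polynomial is obtained from $\Phi^S$ by setting $\vc=1$ and $\vd=2t$. So Theorem~\ref{thm:cd} gives $\xi(\mathcal{O}(P),C)\geq0$ for every chain $C$. Applying this to the intervals of $P$ and multiplying gives the inequalities for the links.
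\end{proof}

We consider two operations on a flag homology sphere $\Delta$.

\begin{enumerate}
\item[(O1)] Let $e=\{u,v\}$ be an edge of $\Delta$. The \textbf{edge subdivision} $\Delta'$ of $\Delta$ at $e$ is the stellar subdivision at $e$, with a new vertex $z$. It is a flag homology sphere, and by \cite{Gal05},
\begin{equation}\label{eq:edge}
\gamma(\Delta')=\gamma(\Delta)+t\,\gamma(\link_\Delta(e)).
\end{equation}

\item[(O2)] Let $z$ be a vertex of $\Delta$ with $\link_\Delta(z)=A*\Lambda$, where $\Lambda=\{\emptyset\}$ is allowed. Let $\Sigma$ be a flag homology sphere with $\link_\Sigma(z)=A$, whose vertices outside the closed star of $z$ are not vertices of $\Delta$. We call those vertices \textbf{new}. The \textbf{substitution} of $\Sigma$ into $\Delta$ at $z$ is
\[
\Delta'=(\Delta\setminus z)\cup\big((\Sigma\setminus z)*\Lambda\big).
\]
This is a union of two homology balls along their common boundary $A*\Lambda$, hence a homology sphere \cite[Lemma~4.1]{Ath12}. It is flag, because both balls are flag and $A*\Lambda$ is induced in both. Counting faces gives $h(\Delta')=h(\Delta)+\big(h(\Sigma)-(1+q)h(A)\big)h(\Lambda)$, that is,
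\begin{equation}\label{eq:subst}
\gamma(\Delta')=\gamma(\Delta)+\big(\gamma(\Sigma)-\gamma(\link_\Sigma(z))\big)\,\gamma(\Lambda).
\end{equation}
\end{enumerate}

\begin{lem}\label{lem:edge}
If $\Delta$ is locally $\gamma$-nonnegative, then so is every edge subdivision $\Delta'$ of $\Delta$.
\end{lem}

\begin{proof}
Let $S\in\Delta'$ be disjoint from $\{u,v,z\}$. Then $\link_{\Delta'}(S)$ is the edge subdivision of $\link_\Delta(S)$ at $e$ if $S\cup e\in\Delta$, and it equals $\link_\Delta(S)$ otherwise. Up to exchanging $u$ and $v$, the other links in $\Delta'$ are
\begin{align*}
\link_{\Delta'}(S\cup u)&\cong\link_\Delta(S\cup u),\\
\link_{\Delta'}(S\cup z)&=\partial(2^e)*\link_\Delta(S\cup e),\\
\link_{\Delta'}(S\cup u\cup z)&=\link_\Delta(S\cup e).
\end{align*}
So every link in $\Delta'$ is locally $\gamma$-nonnegative or is an edge subdivision of such a sphere. It therefore suffices to prove that $\xi(\Delta',F)\geq0$ for $F\in\Delta'$.

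First let $z\notin F$, and let $F_e$ be the set of vertices of $F$ that lie in $\link_\Delta(e)$. Applying \eqref{eq:edge} to the links of the subsets of $F_e$, we obtain
\[
\xi(\Delta',F)=\xi(\Delta,F)+t\,\xi(\link_\Delta(e),F_e)\geq0.
\]
Next let $F$ contain $z$ and one of $u,v$, say $u$. The terms of $S\cup z$ and $S\cup u\cup z$ in \eqref{eq:xi} cancel. Hence $\xi(\Delta',F)=\xi(\Delta',F\setminus z)\geq0$ by the first case.

Finally, let $z\in F$ and $u,v\notin F$. Then $F\cup u\in\Delta'$, and \eqref{eq:deletion} gives
\[
\xi(\Delta',F)=\xi(\Delta',F\cup u)+\xi(\link_{\Delta'}(u),F).
\]
The first term is nonnegative by the previous case. The second is nonnegative because $\link_{\Delta'}(u)\cong\link_\Delta(u)$.
\end{proof}

\begin{lem}\label{lem:subst}
If $\Delta$ and $\Sigma$ are locally $\gamma$-nonnegative, then so is every substitution $\Delta'$ of $\Sigma$ into $\Delta$.
\end{lem}

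\begin{proof}
For a face $S$ of $\Delta'$, let $S_A$ and $S_\Lambda$ be its sets of vertices in $A$ and in $\Lambda$. Note that $\Lambda$ is a link in $\Delta$, so it is locally $\gamma$-nonnegative. There are three kinds of links in $\Delta'$.
\begin{itemize}
\item If $S$ has a new vertex, its link is $\link_\Sigma(S\setminus S_\Lambda)*\link_\Lambda(S_\Lambda)$.
\item If $S\in A*\Lambda$, its link is the substitution of $\link_\Sigma(S_A)$ into $\link_\Delta(S)$ at $z$, with $\link_\Lambda(S_\Lambda)$ in the role of $\Lambda$.
\item Otherwise, its link is $\link_\Delta(S)$.
\end{itemize}
As before, it suffices to prove that $\xi(\Delta',F)\geq0$ for $F\in\Delta'$.

If $F$ has no new vertex, applying \eqref{eq:subst} to the links of the second kind gives
\begin{equation}\label{eq:old}
\xi(\Delta',F)=\xi(\Delta,F)+\xi(\Sigma,F_A\cup z)\,\xi(\Lambda,F_\Lambda)\geq0.
\end{equation}
Otherwise, $F=F_0\cup G$, where $F_0=F_A\cup F_\Lambda$ and $G$ is a nonempty set of new vertices. The subsets of $F$ that meet $G$ contribute
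\[
\big(\xi(\Sigma,F_A\cup G)-\xi(\Sigma,F_A)\big)\,\xi(\Lambda,F_\Lambda)
\]
to $\xi(\Delta',F)$. The other subsets contribute $\xi(\Delta',F_0)$, which is given by \eqref{eq:old}. Using \eqref{eq:deletion} first in $\Sigma$ and then in $\Delta$, we find
\begin{align*}
\xi(\Delta',F)&=\xi(\Delta,F_0)-\xi(A,F_A)\,\xi(\Lambda,F_\Lambda)+\xi(\Sigma,F_A\cup G)\,\xi(\Lambda,F_\Lambda)\\
&=\xi(\Delta,F_0\cup z)+\xi(\Sigma,F_A\cup G)\,\xi(\Lambda,F_\Lambda)\ \geq\ 0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
By Lemmas~\ref{lem:order}, \ref{lem:edge} and~\ref{lem:subst}, and the remark on joins above, $\Delta$ is locally $\gamma$-nonnegative. The statement about facets follows from Lemma~\ref{lem:facet}.
\end{proof}

Athanasiadis asked whether the local $h$-vector of every vertex-induced subdivision is unimodal \cite[Question~3.5]{Ath12}; see \cite{LS25} for recent progress. A nonnegative local $\gamma$-vector forces unimodality, so the answer is affirmative for all subdivisions in Theorem~\ref{thm:gamma}.

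We now explain how the theorem of Juhnke-Kubitzke, Murai and Sieg fits in. A \textbf{CW-regular subdivision} of $2^V$ is a regular CW-complex $\Gamma$ with a map $\sigma$ from its cells to $2^V$, such that each $\Gamma_U=\sigma^{-1}(2^U)$ is a subcomplex homeomorphic to a $(|U|-1)$-ball, with interior $\sigma^{-1}(U)$. Its barycentric subdivision $\sd(\Gamma)$ is a flag vertex-induced subdivision of $2^V$, in which a chain is carried by the carrier of its largest cell.

\begin{cor}\label{cor:JMS}
Let $\Gamma$ be a CW-regular subdivision of $2^V$. Let $\Gamma'$ be obtained from $\sd(\Gamma)$, or from $2^V$, by a possibly empty sequence of edge subdivisions. Then $\Delta(\Gamma')$ is locally $\gamma$-nonnegative. In particular, $\xi_V(\Gamma')\geq0$.
\end{cor}

\begin{proof}
The construction $\Delta(\cdot)$ commutes with edge subdivisions. By Lemma~\ref{lem:edge}, we need only treat $\Gamma'=2^V$ and $\Gamma'=\sd(\Gamma)$. The sphere $\Delta(2^V)$ is a join of $0$-spheres. Since $\sd(2^V)$ is an iterated edge subdivision of $2^V$ \cite{LN16}, the sphere $\Delta(\sd(2^V))$ is locally $\gamma$-nonnegative as well.

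Let $z_U$ be the barycenter of $U$ in $\sd(2^V)$. We go through the sets $U\subseteq V$ with $|U|\geq2$ in order of increasing size, each time replacing the cone with apex $z_U$ by $\sd(\Gamma_U)$. When $U$ is reached, the link of $z_U$ is $\sd(\partial\Gamma_U)*\Lambda$. Here $\Lambda$ consists of the sets $\{z_{U_1},\dots,z_{U_k}\}\cup T$ with $k\geq0$, $U=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_k\subseteq V$ and $T\subseteq V\setminus U_k$. So the replacement is the substitution of
\[
\Sigma=\sd(\Gamma_U)\cup\big(z_U*\sd(\partial\Gamma_U)\big)
\]
at $z_U$. This $\Sigma$ is the barycentric subdivision of the regular CW-sphere obtained by attaching one cell to $\Gamma_U$ along its boundary. Hence Lemmas~\ref{lem:order} and~\ref{lem:subst} apply at each step. The final sphere is $\Delta(\sd(\Gamma))$.
\end{proof}

For $\Gamma'=\sd(\Gamma)$, the inequality $\xi_V(\Gamma')\geq0$ is \cite[Theorem~1.3]{JMS19}. It concerns the facet $V$ of $\Delta(\sd(\Gamma))$, whereas Corollary~\ref{cor:JMS} covers every facet.

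Our proof of Theorem~\ref{thm:cd} uses that each deleted vertex has its own rank. When $\Gamma$ is an order complex but the subdivision map is arbitrary, the sphere $\Delta(\Gamma)$ need not carry a rank function. We do not know how to treat this case.

\begin{ques}
Let $\Gamma$ be the order complex of a poset, and let $\sigma\colon\Gamma\to2^V$ be any vertex-induced homology subdivision. Is $\xi_V(\Gamma)$ nonnegative?
\end{ques}

\end{document}
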